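\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=$(\roman*)$,wide,labelindent=0pt}
\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}
\def\Ac{\mathcal{A}}\def\Fc{\mathcal{F}}\def\Ic{\mathcal{I}}\def\Kc{\mathcal{K}}
\def\Pc{\mathcal{P}}\def\Wc{\mathcal{W}}\def\d{\mathrm{d}}\def\one{\mathbf{1}}
\def\la{\langle}\def\ra{\rangle}

\title{Potentials of non-entropic weak Schr\"odinger bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

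\begin{abstract}
We study the Schr\"odinger problem with a convex divergence, a path-dependent cost and a weak terminal target, introduced by Hern\'andez and Tangpi. If the reference endpoint law is dominated by a product measure, we characterize the optimizer by two measurable potentials. This holds for every strictly convex divergence and every weak cost, with no additivity, growth or integrability condition. We then turn to dual attainment for general weak costs, which was left open. It fails in general. We prove it, without a Slater or irreducibility condition, for a class of costs given by finitely many conditional moments and a continuous term. This class includes convex order targets in any dimension. Finally, we compute the flow of marginals and show that relative entropy is, up to a factor, the only superlinear divergence whose bridges are all Markov.
\end{abstract}

\section{Introduction}

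Schr\"odinger's problem asks for the path law closest to a reference $\P$, in relative entropy, among those with given initial and terminal marginals. Much of its theory rests on one fact: the optimal density is a function of $X_0$ times a function of $X_T$, see \cite{L14}. Other divergences have become popular in optimal transport because they can produce sparse couplings \cite{N}. It is then natural to ask what replaces the product form.

\paragraph*{Divergences and weak targets.}
Hern\'andez and Tangpi \cite{HT} raised this question on path space. They also relaxed the terminal condition by means of a weak transport cost $\Wc_c$ in the sense of \cite{GRST}. Their problem is
\begin{equation}\label{HTproblem}
\inf\big\{\E^\Q[C]+\Ic_\ell(\Q|\P):\ \Q_0=\mu_0,\ \Wc_c(\Q_T,\mu_T)=0\big\},
\end{equation}
where $\Ic_\ell$ is the divergence of a superlinear function $\ell$. Their dual existence theorem \cite[Theorem 3.6]{HT} requires an exact target, a cost $C$ depending only on the endpoints, $\P_{0T}\sim\mu_0\otimes\mu_T$, and either $\mu_0=\P_0$ or superadditivity of $\Ic_\ell$. Their density formula \cite[Theorem 3.8]{HT} presupposes a dual optimizer with an integrability property. General weak costs and path-dependent $C$ are left open in \cite[Remark 3.7]{HT}.

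\paragraph*{Main results.}
Theorem \ref{thm:structure} shows that the optimal density has the form
\[
\frac{\d\Q^\star}{\d\P}=\one_S(X_0,X_T)\,(\ell^*)'\big(-\psi(X_0)-\phi(X_T)-C\big),
\]
and that this form, together with a subgradient inequality for $\phi$, is also sufficient for optimality. The weak cost and the path-dependent cost are arbitrary. The function $\ell$ need not be smooth or superlinear. The reference only has to satisfy $\P_{0T}\ll\P_0\otimes\P_T$, and this cannot be dropped.

Dual attainment asks for more, namely that $\phi$ be the $c$-transform of a multiplier $\varphi$ for the target $\mu_T$. Proposition \ref{prop:sharp} shows that this can fail under the standing assumptions of \cite{HT}. Theorem \ref{thm:attain} proves it for a class of costs containing the four families listed in \cite[Section 3.3]{HT}. For the constraint $\Q_T\le_{\rm cx}\mu_T$ it produces a single convex potential on $\R^m$, even when $\mu_T$ is discrete.

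Lastly, Theorem \ref{thm:flow} gives the time marginals of $\Q^\star$ in closed form. Unlike \cite[Theorem 3.13]{HT}, it allows weak targets, running costs and non-reversible references, and it does not assume that dual optimizers exist.

\paragraph*{Related literature.}
For exact targets and relative entropy, potentials go back to \cite{Cs,RT,FG}. L\'eonard \cite{L01} describes the minimizers of general convex integral functionals under marginal constraints. For static problems with a product reference, Nutz \cite{N} treats the quadratic divergence with square-integrable costs, and Terj\'ek and Gonz\'alez-S\'anchez \cite{TG} treat non-superlinear divergences on compact spaces.

Beiglb\"ock, Pammer, Riess and Schrott \cite{BPRS} prove dual attainment in weak transport under an upper bound on the cost that excludes hard constraints. Hasenbichler, Pammer and Thonhauser \cite{HPT} deduce attainment for infimal convolutions of weak transport problems when the second problem is finite. See also \cite{JXZ} for entropic bridges with transport penalties and \cite{HT2} for McKean--Vlasov dynamics. Hard moment constraints between two fixed marginals are treated by Carlier, Malamut and Sylvestre \cite{CMS}, on compact spaces and under a Slater condition. We need no such condition because here the first marginal of the weak transport problem is itself optimized.

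Several of our tools are borrowed. Inequalities of Pythagorean type and generalized minimizers are due to Csisz\'ar and Mat\'u\v{s} \cite{Cs,CM}. Convex combinations of maximizing sequences, truncation of potentials and dual functionals for non-integrable potentials appear in \cite{BS}, and the first of these also in \cite{BPRS}. The decomposition of limits of sums comes from \cite{BL,RT}. The step that handles weak targets is Lemma \ref{lem:fatou}, a Fatou lemma in which finitely many moment constraints replace an integrable lower bound.

\paragraph*{Organization of the paper.}
Section \ref{sec:problem} sets up the problem and Section \ref{sec:main} states the results. Section \ref{sec:prelim} contains four lemmas, which are used in the proofs of Section \ref{sec:proofs}. The appendix states the results we quote.

\paragraph*{Frequently used notation.}
Let $X$ be the canonical process on $\Omega=C([0,T],\R^m)$, with filtration $(\Fc_t)$. We write $\Q_t$ and $\Q_{0T}$ for the laws of $X_t$ and $(X_0,X_T)$ under $\Q$, and $\la u,\rho\ra=\int u\,\d\rho$. The densities of $\Q,\Q',\Q^\star,\dots$ with respect to $\P$ are denoted by $Z,Z',Z^\star,\dots$, and $\E=\E^\P$. For $p\ge1$, $\Pc_p$ is the $p$-Wasserstein space over $\R^m$, while $\Pc_0$ is the set of all probability measures with the weak topology. The set $C_{b,p}$ consists of the continuous functions that are bounded below and are at most a multiple of $1+|z|^p$. We put $[a]_k=\max(-k,\min(a,k))$.

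\section{Problem statement}\label{sec:problem}

Fix a probability measure $\P$ on $\Omega$ and put $\nu_t=\P_t$. Fix also $p\in\{0\}\cup[1,\infty)$, $\mu_0\in\Pc_0$ and $\mu_T\in\Pc_p$.

\begin{assumption}\label{ass:data}
\begin{enumerate}
\item $\ell:[0,\infty)\to[0,\infty]$ is continuous, it is finite and strictly convex on $(0,\infty)$, and $\ell(1)=0$.
\item $c:\R^m\times\Pc_p\to[0,\infty]$ is lower semicontinuous, and convex in its second argument.
\item $C:\Omega\to\R$ is Borel and bounded below.
\item The value $V$ in \eqref{problem} below is finite.
\end{enumerate}
\end{assumption}

This assumption is in force throughout. We call $\ell$ superlinear if $\ell(z)/z\to\infty$. Let $\ell^*(s)=\sup_{z\ge0}(zs-\ell(z))$. Let $f(s)$ be the unique maximizer, or $+\infty$ if there is none, so that $f=(\ell^*)'$ in the interior of the domain of $\ell^*$. For $\ell(z)<\infty$ set
\[
G(z,s)=\ell(z)+\ell^*(s)-zs\in[0,\infty].
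\]
At $s=-\infty$ we use the limiting values $f=0$, $\ell^*=-\ell(0)$, $G(0,\cdot)=0$, and $G(z,\cdot)=\infty$ for $z>0$. Then $G(z,s)=0$ if and only if $z=f(s)$.

\paragraph*{Weak targets.}
The weak transport cost is
\[
\Wc_c(\eta,\mu_T)=\min\Big\{\int c(y,\kappa_y)\,\eta(\d y):\ \kappa\text{ is a kernel with }\int\kappa_y\,\eta(\d y)=\mu_T\Big\}.
\]
For Borel $\varphi:\R^m\to(-\infty,\infty]$ we define
\[
Q_c\varphi(y)=\inf\big\{c(y,\rho)+\la\varphi,\rho\ra:\ \rho\in\Pc_p,\ \varphi\in L^1(\rho)\big\}.
\]
This function is universally measurable \cite[Proposition 7.47]{BeSh}.

\paragraph*{The transport problem.}
Let $\Ic_\ell(\Q|\P)=\E[\ell(Z)]$ if $\Q\ll\P$, and $+\infty$ otherwise. We study
\begin{equation}\label{problem}
V=\inf_{\Q_0=\mu_0}F(\Q),\qquad F(\Q)=J(\Q)+\Wc_c(\Q_T,\mu_T),\qquad J(\Q)=\E^\Q[C]+\Ic_\ell(\Q|\P).
\end{equation}
A finite $c$ penalizes the terminal law. Let $c^\infty$ be $0$ on $\{c=0\}$ and $+\infty$ elsewhere. It also satisfies Assumption \ref{ass:data}$(ii)$, and \emph{problem \eqref{HTproblem} is problem \eqref{problem} for the cost $c^\infty$}. The exact target corresponds to the cost that is $0$ if $\rho=\delta_y$ and $+\infty$ otherwise.

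Let $\Ac=\{\Q:\Q_0=\mu_0,\ F(\Q)<\infty\}$. For $\Q\in\Ac$, let $\Kc(\Q)$ be the set of kernels $\kappa$ carrying $\Q_T$ to $\mu_T$ for which
\[
F(\Q,\kappa)=J(\Q)+\int c(y,\kappa_y)\,\Q_T(\d y)
\]
is finite. We call $\kappa$ optimal if $F(\Q,\kappa)=F(\Q)$.

In \cite{HT}, $\P$ is the law of a solution of $\d X_t=b(t,X)\,\d t+\d W_t$. If $\int_0^T|b|^2\d t<\infty$ a.s., then $\P$ is dominated by Wiener measure with initial law $\nu_0$ \cite[Theorem 7.5]{LS}, and so $\P_{0T}\ll\nu_0\otimes\nu_T$. If $b$ is bounded, then $\P_{0T}\sim\nu_0\otimes\nu_T$ and $\nu_T$ is equivalent to Lebesgue measure.

\section{Main results and examples}\label{sec:main}

\subsection{Optimal plans and dual optimizers}

A \emph{system of potentials} consists of Borel functions $\psi,\phi:\R^m\to\R$ and a Borel set $S\subset\R^m\times\R^m$ such that $\Q_{0T}(S)=1$ for all $\Q\in\Ac$. It defines the random variable
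\begin{equation}\label{form}
\one_S(X_0,X_T)\,f\big(-\psi(X_0)-\phi(X_T)-C\big).
\end{equation}

\begin{theorem}\label{thm:structure}
Assume $\P_{0T}\ll\nu_0\otimes\nu_T$.
\begin{enumerate}
\item There is a system of potentials such that the densities of every minimizing sequence converge in probability to the variable $Z^\star$ given by \eqref{form}. An optimizer exists if and only if $\E[Z^\star]=1$, and it is then unique, with density $Z^\star$. This is always the case if $\ell$ is superlinear.
\item A measure $\Q\in\Ac$ is optimal if and only if its density is given by \eqref{form} for a system of potentials satisfying
\begin{equation}\label{subgrad}
\lim_{k\to\infty}\int[\phi]_k\,\d(\Q'_T-\Q_T)\le\Wc_c(\Q'_T,\mu_T)-\Wc_c(\Q_T,\mu_T)\quad\text{for all }\Q'\in\Ac.
\end{equation}
\item If $\P_{0T}\sim\nu_0\otimes\nu_T$, then $S$ can be taken to be a product set. Equivalently, the indicator can be removed if $\psi$ and $\phi$ are allowed to take the value $+\infty$.
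\end{enumerate}
\end{theorem}

\begin{remark}
The limit in \eqref{subgrad} exists whenever $Z$ is given by \eqref{form}, see Lemma \ref{lem:trunc}. For the exact target, \eqref{subgrad} is automatic. Hence a feasible measure of finite cost is optimal precisely when its density has the form \eqref{form}. This removes the subadditivity and integrability hypotheses from the verification theorem \cite[Theorem 3.11]{HT}.
\end{remark}

We turn to the dual problem. As the potentials need not be integrable, we define the dual functional through the duality gap. Let $\psi,\varphi:\R^m\to(-\infty,\infty]$ be Borel, with $Q_c\varphi>-\infty$ $\nu_T$-a.e. For $\Q\in\Ac$ and $\kappa\in\Kc(\Q)$ put
\[
\Delta(\Q,\kappa)=\E\big[G\big(Z,-\psi(X_0)-Q_c\varphi(X_T)-C\big)\big]+\int\big(c(y,\kappa_y)+\la\varphi,\kappa_y\ra-Q_c\varphi(y)\big)\Q_T(\d y).
\]
The last integrand is read as $+\infty$ where $\varphi\notin L^1(\kappa_y)$. Both integrands are nonnegative, so
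\[
D(\psi,\varphi):=\inf_{\Q,\kappa}\big(F(\Q,\kappa)-\Delta(\Q,\kappa)\big)\le V.
\]

\begin{proposition}\label{prop:duality}
If $\psi\in L^1(\mu_0)$ and $\varphi\in L^1(\mu_T)$, then
\begin{equation}\label{dual}
D(\psi,\varphi)=-\la\psi,\mu_0\ra-\la\varphi,\mu_T\ra-\E\big[\ell^*\big(-\psi(X_0)-Q_c\varphi(X_T)-C\big)\big].
\end{equation}
If $\ell$ is superlinear, then $V$ is the supremum of $D(\psi,\varphi)$ over bounded $\psi$ and $\varphi\in C_{b,p}$.
\end{proposition}

\begin{remark}
Our formulation differs from that of \cite{HT} in three respects.

First, when $\mu_0=\nu_0$, maximizing \eqref{dual} over $\psi$ gives the functional of \cite[Theorem 3.1]{HT}. That functional is thus dual to the penalized problem, whereas \eqref{HTproblem} requires $Q_{c^\infty}$. The distinction matters. For the total variation cost and $C=0$, the functional is at most $1$ because $Q_c\varphi\le1+\inf\varphi$, while \eqref{HTproblem} is at least $\Ic_\ell(\mu_T|\nu_T)$.

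Second, potentials cannot be required to be bounded below. For the entropic bridge of Brownian motion from $\delta_0$ to $N(1,T)$, the terminal potential is affine and not constant.

Third, \eqref{form} has no prefactor $\d\mu_0/\d\nu_0$. For the entropy that factor is absorbed into $\psi$. In general, omitting it is what allows us to dispense with additivity.
\end{remark}

\begin{assumption}\label{ass:attain}
\begin{enumerate}
\item $\P_{0T}\sim\nu_0\otimes\nu_T$.
\item For every $y$ we can write
\[
c(y,\rho)=\theta_y\big(\la g_y,\rho\ra\big)+c_y(\rho),\qquad\rho\in\Pc_p.
\]
Here $g_y:\R^m\to\R^{N_y}$ is Borel, $\theta_y:\R^{N_y}\to[0,\infty]$ is arbitrary and $c_y$ is continuous. Moreover $|g_y|\le\Lambda_y$ and $0\le c_y(\rho)\le\la\Lambda_y,\rho\ra$, where $\Lambda_y(z)=L_y(1+|z|^p)$ for some constant $L_y$.
\item One of the following holds:

{\rm(a)} $\mu_T\ll\nu_T$, and $c(z,\delta_z)<\infty$ for $\mu_T$-a.e.\ $z$;

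{\rm(b)} $\nu_T\{y:c(y,\delta_z)<\infty\}>0$ for $\mu_T$-a.e.\ $z$;

{\rm(c)} $p\ge1$, $\nu_T$ has a Lebesgue density, and $c(y,\rho)=\theta(y-\int z\,\rho(\d z))$ with $\theta:\R^m\to[0,\infty]$ convex.
\end{enumerate}
\end{assumption}

The hypothesis $\P_{0T}\sim\mu_0\otimes\mu_T$ of \cite{HT} implies $(i)$. It also implies $(iii)$ whenever $c(z,\delta_z)=0$ for all $z$, that is, whenever an exact match counts as a weak match. Every finite cost satisfies $(iii)$.

\begin{theorem}\label{thm:attain}
Let Assumption \ref{ass:attain} hold and let $\Q^\star$ be optimal. There are Borel functions $\psi,\varphi:\R^m\to(-\infty,\infty]$, with $Q_c\varphi>-\infty$ $\nu_T$-a.e., such that the following hold.
\begin{enumerate}
\item For every optimal $\kappa\in\Kc(\Q^\star)$,
\begin{equation}\label{kkt}
\begin{cases}
Z^\star=f\big(-\psi(X_0)-Q_c\varphi(X_T)-C\big),&\P\text{-a.s.},\\
\varphi\in L^1(\kappa_y)\ \text{ and }\ Q_c\varphi(y)=c(y,\kappa_y)+\la\varphi,\kappa_y\ra,&\Q^\star_T\text{-a.e.\ }y.
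\end{cases}
\end{equation}
\item If $\ell$ is superlinear, the dual problem is attained: $D(\psi,\varphi)=V$.
\item Suppose that $\ell$ is superlinear, that $\int c(z,\delta_z)\mu_T(\d z)<\infty$, and that some $\bar\Q\ll\P$ with $\bar\Q_{0T}=\mu_0\otimes\mu_T$ satisfies $\E[\ell(\bar Z/2)+\ell(2\bar Z)+|C|\bar Z]<\infty$. Then $\psi\in L^1(\mu_0)$ and $\varphi\in L^1(\mu_T)$, so $(\psi,\varphi)$ maximizes \eqref{dual}.
\end{enumerate}
\end{theorem}

For an exact target with $\P_{0T}=\mu_0\otimes\mu_T$, the conditions on $c$ and $\bar\Q$ in $(iii)$ hold as soon as $C\in L^1(\P)$.

\begin{corollary}[Convex order]\label{cor:cx}
Let $\ell$ be superlinear, let $\P_{0T}\sim\nu_0\otimes\nu_T$, and let $\nu_T$ have a Lebesgue density. Let $\mu_T\in\Pc_1$ and impose the constraint $\Q_T\le_{\rm cx}\mu_T$. Then
\[
Z^\star=f\big(-\psi(X_0)-\phi(X_T)-C\big)
\]
for a convex function $\phi:\R^m\to(-\infty,\infty]$. For every martingale kernel $\kappa$ from $\Q^\star_T$ to $\mu_T$, we have $\la\phi,\kappa_y\ra=\phi(y)$ for $\Q_T^\star$-a.e.\ $y$.
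\end{corollary}

\subsection{Flows of marginals}

Let $C=\int_0^TU(s,X_s)\,\d s$, where $U$ is Borel, locally bounded and bounded below. With $\psi,\phi$ as in Theorem \ref{thm:structure}$(iii)$, put
\[
A_t=\psi(X_0)+\int_0^tU(s,X_s)\,\d s,\qquad B_t=\phi(X_T)+\int_t^TU(s,X_s)\,\d s.
\]
Let $\alpha_t(x,\cdot)$ and $\beta_t(x,\cdot)$ be their conditional laws under $\P$ given $X_t=x$.

\begin{theorem}\label{thm:flow}
Let $\P$ be Markov with $\P_{0T}\sim\nu_0\otimes\nu_T$, and let $\Q^\star$ be optimal. Then $(X,A)$ is Markov under $\Q^\star$, and for all $t\in[0,T]$,
\[
\frac{\d\Q^\star_t}{\d\nu_t}(x)=\iint f(-a-b)\,\alpha_t(x,\d a)\,\beta_t(x,\d b),\qquad\nu_t\text{-a.e.}
\]
For the $\chi^2$-divergence $\ell(z)=(z-1)^2/2$, this reads
\[
\frac{\d\Q^\star_t}{\d\nu_t}(x)=\int_\R\P(A_t<r\,|\,X_t=x)\,\P(B_t<1-r\,|\,X_t=x)\,\d r.
\]
\end{theorem}

The next result confirms, in terms of the Markov property, the belief expressed in \cite[Remark 5.4]{HT} that only the entropy does without an additional state variable.

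\begin{proposition}\label{prop:markov}
Let $\ell$ be superlinear, let $C=0$ and $p=0$, and let the target be exact. Let $\P$ be Markov with $\nu_0$ and $\nu_T$ atomless. Assume that for some $t\in(0,T)$ the law of $(X_0,X_t,X_T)$ is equivalent to $\nu_0\otimes\nu_t\otimes\nu_T$. Then $\Q^\star$ is Markov for all $(\mu_0,\mu_T)$ with $V<\infty$ if and only if $\ell(z)=\varepsilon(z\log z-z+1)$ for some $\varepsilon>0$.
\end{proposition}

\subsection{Examples}

\paragraph*{Divergences.}
The entropy has $f(s)=e^s$ and the $\chi^2$-divergence has $f(s)=(1+s)^+$. Theorem \ref{thm:structure} also covers two divergences outside the assumptions of \cite{HT}. For $s<1$, the squared Hellinger divergence $\ell(z)=(1-\sqrt z)^2$ has $f(s)=(1-s)^{-2}$, and the reverse entropy $\ell(z)=z-1-\log z$ has $f(s)=(1-s)^{-1}$.

\paragraph*{Weak costs.}
The total variation, Marton, barycentric and distributionally robust costs of \cite[Section 3.3]{HT} are functions of $y$ and of finitely many integrals $\la g_y,\rho\ra$. Hence both $c$ and $c^\infty$ satisfy Assumption \ref{ass:attain}$(ii)$ when these integrands have growth of order $p$. So does every continuous finite cost obeying the growth bound of \cite{HT}.

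\paragraph*{Counterexamples.}
Take $m=T=p=1$ and $\gamma=N(0,1)$, and let $\lambda$ be Lebesgue measure on $[0,1]$. Let $R:\R\to\R$ be the identity outside $[0,1]$, and let it equal $3y$, $2-3y$ and $3y-2$ on the three successive thirds of $[0,1]$. Put $\chi=\one_{[0,1/3)}-\one_{(2/3,1]}$.

\begin{proposition}\label{prop:sharp}
Let $\P$ be Wiener measure started at $0$, let $\mu_0=\delta_0$ and let $C=0$. In cases $(i)$--$(iii)$ we have $\P_{0T}\sim\mu_0\otimes\mu_T$, yet \eqref{kkt} has no solution, and so $D(\psi,\varphi)<V$ for all $(\psi,\varphi)$.
\begin{enumerate}
\item $\ell$ is any superlinear function with $\ell(0)<\infty$, $\mu_T=N(0,2/3)$, and the cost is $c^\infty$ for
\[
c(y,\rho)=\min_{s\in[0,1]}W_1\big(\rho,(1-s)\delta_y+s\gamma\big).
\]
\item $\ell$ and $\mu_T$ are as in $(i)$, and the cost is $c(y,\rho)=\min\{s\in[0,1]:\rho\ge(1-s)\gamma\}$.
\item $\ell$ is the entropy, the cost is $c^\infty$ for $c(y,\rho)=W_1(\rho,\frac12(\delta_y+\delta_{Ry}))$, and $\mu_T=\frac12(\eta+\eta\circ R^{-1})$, where $\eta$ is the probability measure proportional to $e^{-\chi}\gamma$.
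\end{enumerate}
Furthermore, Theorem \ref{thm:structure} is false without the assumption $\P_{0T}\ll\nu_0\otimes\nu_T$.
\end{proposition}

In all three cases $c$ satisfies the assumptions of \cite{HT}. Cases $(i)$ and $(ii)$ violate only part $(ii)$ of Assumption \ref{ass:attain}, for a constraint and for a bounded penalty respectively. Case $(iii)$ violates only part $(iii)$. Thus neither part can be deleted. We do not claim that they are necessary for attainment in each individual problem.

\section{Preliminaries}\label{sec:prelim}

A \emph{triple} $\tau=(\psi,\phi,\varphi)$ consists of bounded Borel functions $\psi,\phi$ and a function $\varphi\in C_{b,p}$ with $\phi\le Q_c\varphi$. The triples form a convex set. We write
\[
\xi_\tau=-\psi(X_0)-\phi(X_T),\qquad s_\tau(y)=c(y,\kappa_y)+\la\varphi,\kappa_y\ra-\phi(y)\ge0,
\]
where the kernel $\kappa$ will be clear from the context.

A \emph{cap} is an integrable random variable $M$ that dominates the density of some element of $\Ac$. If $\ell$ is superlinear, we also allow $M=\infty$. Put $\ell_M^*(s)=\max_{0\le z\le M}(zs-\ell(z))$, define $G_M$ like $G$ with $\ell^*_M$ in place of $\ell^*$, and set
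\[
D_M(\tau)=-\la\psi,\mu_0\ra-\la\varphi,\mu_T\ra-\E[\ell^*_M(\xi_\tau-C)].
\]
The expectation is finite. Indeed, $\xi_\tau-C$ is bounded above, and $\ell^*_M(\xi_\tau-C)\ge Z(\xi_\tau-C)-\ell(Z)$ for the dominated density $Z$. The functional $D_M(\tau)$ is concave in $\tau$ and nonincreasing in $M$. For $\Q\in\Ac$ with $Z\le M$ and $\kappa\in\Kc(\Q)$, expanding $G_M$ gives
\begin{equation}\label{gap}
F(\Q,\kappa)-D_M(\tau)=\E[G_M(Z,\xi_\tau-C)]+\la s_\tau,\Q_T\ra,
\end{equation}
and both integrands on the right are nonnegative.

\begin{lemma}\label{lem:minimax}
For every cap, $\sup_\tau D_M(\tau)\ge V$. Moreover, the functional equal to $F(Z\P)$ if $(Z\P)_0=\mu_0$, and to $+\infty$ otherwise, is lower semicontinuous on $L^1_+(\P)$.
\end{lemma}

\begin{proof}
For $Z\in L^1_+(\P)$ let
\[
L(Z,\tau)=\E[\ell(Z)+(C-\xi_\tau)Z]-\la\psi,\mu_0\ra-\la\varphi,\mu_T\ra.
\]
This is affine in $\tau$ and convex in $Z$. By Fatou's lemma it is lower semicontinuous in $Z$. Its infimum over $Z\le M$ is $D_M(\tau)$, attained at $f(\xi_\tau-C)\wedge M$.

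Its supremum over $\tau$ is the functional in the statement. To see this, note that the supremum over $\psi$ enforces $(Z\P)_0=\mu_0$. The supremum over $\phi$ then replaces $\phi$ by $Q_c\varphi$, and the supremum over $\varphi$ produces $\Wc_c$ by (A1). This proves the second claim.

Let $v<V$. The sets $\{Z\le M:L(Z,\tau)\le v\}$ are convex, closed and uniformly integrable, hence weakly compact. Their intersection is empty, so finitely many of them, say those of $\tau_1,\dots,\tau_k$, have empty intersection. The convex set
\[
\{x\in\R^k:\ \text{some }Z\le M\text{ has }L(Z,\tau_i)\le x_i\text{ for all }i\}
\]
is therefore disjoint from $(-\infty,v)^k$. Separating the two sets yields convex weights $a_i$ with $\sum_ia_iL(Z,\tau_i)\ge v$ for all $Z\le M$. Hence $D_M(\sum_ia_i\tau_i)\ge v$.
\end{proof}

Fix $\Q^1\in\Ac$, and take it optimal if an optimizer exists. If $\ell$ is superlinear, put $\Ac_0=\Ac$ and $M_n=\infty$. Otherwise, use the separability of $L^1(\P)\times\R$ to choose $\Ac_0=\{\Q^1,\Q^2,\dots\}\subset\Ac$ such that the points $(Z^j,F(\Q^j))$ are dense in $\{(Z,F(\Q)):\Q\in\Ac\}$, and put $M_n=n+Z^1+\dots+Z^n$.

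We call a sequence of triples $\tau_n=(\psi_n,\phi_n,\varphi_n)$ \emph{maximizing} if $D_{M_n}(\tau_n)\ge V-2^{-n}$ for all $n$. Such sequences exist by Lemma \ref{lem:minimax}. By concavity and monotonicity, the property is preserved under \emph{forward convex combinations}, that is, when $\tau_n$ is replaced by a finite convex combination of $\tau_n,\tau_{n+1},\dots$ We abbreviate $\xi_n=\xi_{\tau_n}$ and $s_n=s_{\tau_n}$.

\begin{lemma}\label{lem:limit}
There is a maximizing sequence such that $\xi_n$ converges $\P$-a.s.\ to some $\xi$ with values in $[-\infty,\infty)$. For every such sequence,
\begin{align}
\E[G(Z,\xi-C)]+\la\liminf_ns_n,\Q_T\ra&\le F(\Q,\kappa)-V,&&\Q\in\Ac_0,\ \kappa\in\Kc(\Q),\label{pyth1}\\
\E[G(Z,\xi-C)]&\le F(\Q)-V,&&\Q\in\Ac.\label{pyth2}
\end{align}
\end{lemma}

\begin{proof}
Start from any maximizing sequence and let $G_n=G_{M_n}(Z^1,\xi_n-C)\ge0$. By \eqref{gap}, $\sup_n\E[G_n]<\infty$. Testing the maximum that defines $\ell^*_{M_n}$ at $Z^1+1\le M_n$ gives
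\[
\xi_n\le C+\ell(Z^1+1)+G_n.
\]
By (A2) and Fatou's lemma, some forward convex combinations of the $G_n$ converge a.s.\ to a finite limit. After taking the same combinations of the $\tau_n$, we have $\sup_n\xi_n<\infty$ a.s. Applying (A2) to $-\xi_n$ proves the first claim.

Let $\Q\in\Ac_0$ and take $k$ with $Z\le M_k$. For $n\ge k$ we have $D_{M_k}(\tau_n)\ge V-2^{-n}$. The map $s\mapsto G_{M_k}(Z,s)$ is continuous from $[-\infty,\infty)$ to $[0,\infty]$. So \eqref{gap} and Fatou's lemma give \eqref{pyth1} with $G_{M_k}$ in place of $G$. Now let $k\to\infty$ and use monotone convergence.

Taking $\kappa$ optimal gives \eqref{pyth2} on $\Ac_0$. It extends to $\Ac$ by the choice of $\Ac_0$, Fatou's lemma and the lower semicontinuity of $G(\cdot,s)$.
\end{proof}

\begin{lemma}\label{lem:trunc}
Let the density of $\Q\in\Ac$ be given by \eqref{form} for a system of potentials, and put $\zeta=-\psi(X_0)-\phi(X_T)$. Then, for every $\Q'\in\Ac$,
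\[
J(\Q')-J(\Q)+\lim_{k\to\infty}\int[\phi]_k\,\d(\Q'_T-\Q_T)=\E\big[\one_S(X_0,X_T)\,G(Z',\zeta-C)\big].
\]
\end{lemma}

\begin{proof}
Let $Y=\ell(Z')+CZ'-\ell(Z)-CZ$, which is integrable. On $\{(X_0,X_T)\in S\}$ we have $G(Z,\zeta-C)=0$, and elsewhere $Z=Z'=0$. Hence
\begin{equation}\label{pointwise}
Y-\zeta(Z'-Z)=\one_S(X_0,X_T)\,G(Z',\zeta-C).
\end{equation}
Since $[a]_k+[b]_k=\int_{-b}^a\one_{[-k,k]}(r)\,\d r$, we can write
\[
[\psi(X_0)]_k+[\phi(X_T)]_k=-\vartheta_k\zeta\quad\text{with}\quad0\le\vartheta_k\uparrow1.
\]
Multiply \eqref{pointwise} by $\vartheta_k$ and take expectations. The term in $[\psi]_k$ vanishes because $\Q_0=\Q_0'$. Then let $k\to\infty$, using dominated convergence for $Y$ and monotone convergence on the right.
\end{proof}

\begin{lemma}\label{lem:fatou}
Let $\kappa$ be a probability measure and let $g\in L^1(\kappa;\R^N)$. Let $u_n\in L^1(\kappa)$ converge $\kappa$-a.e.\ to a function $u$ with values in $(-\infty,\infty]$, and assume $\liminf_n\la u_n,\kappa\ra<\infty$. Suppose there is $a\in\R$ such that $\la u_n,\rho\ra\ge a$ for all $n$ and all probability measures $\rho\ll\kappa$ with bounded density and $\la g,\rho\ra=\la g,\kappa\ra$. Then $u\in L^1(\kappa)$ and
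\[
\la u,\kappa\ra\le\liminf_n\la u_n,\kappa\ra.
\]
\end{lemma}

\begin{proof}
Passing to a subsequence, assume that $\la u_n,\kappa\ra$ converges to the lower limit, which is at least $a$. Let $e=(e^1,\dots,e^d)$ be a basis of $H=\mathrm{span}(1,g^1,\dots,g^N)\subset L^1(\kappa)$, and let $v_0=\la e,\kappa\ra$. Consider the convex function
\[
P_n(v)=\inf\{\la wu_n,\kappa\ra:\ w\in L^\infty_+(\kappa),\ \la we,\kappa\ra=v\},\qquad v\in\R^d.
\]
By linear independence, $w\mapsto\la we,\kappa\ra$ maps $L^\infty(\kappa)$ onto $\R^d$, and so it is open. Taking $w$ close to $1$ shows that $P_n<\infty$ near $v_0$. Also $P_n(v_0)\ge a$. Hence $P_n$ has a subgradient $q_n$ at $v_0$. With $h_n=q_n\cdot e\in H$, this means that
\[
\la w(u_n-h_n),\kappa\ra\ge P_n(v_0)-\la h_n,\kappa\ra\quad\text{for all }w\in L^\infty_+(\kappa).
\]
Scaling $w$ shows that $h_n\le u_n$ a.e., and $w=0$ gives $\la h_n,\kappa\ra\ge a$. In particular, $\|u_n-h_n\|_1$ is bounded.

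We claim that $\|h_n\|_1$ is bounded. If not, then along a subsequence $\|h_n\|_1\to\infty$ and $h_n/\|h_n\|_1\to h\in H$, with $\|h\|_1=1$. Then $u_n/\|h_n\|_1\to h$ in $L^1(\kappa)$, so $\la h,\kappa\ra=0$. But $\inf_nu_n>-\infty$ a.e.\ forces $h\ge0$, a contradiction.

Along a further subsequence, $h_n$ therefore converges in $L^1(\kappa)$ and a.e. Fatou's lemma applied to $u_n-h_n\ge0$ concludes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Characterization of the optimizer and duality}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Take $(\tau_n)$ and $\xi$ from Lemma \ref{lem:limit}, and let
\[
S=\{(x,y):\ \psi_n(x)+\phi_n(y)\text{ converges in }\R\}.
\]
Almost surely, $\xi>-\infty$ if and only if $(X_0,X_T)\in S$. Since $G(z,-\infty)=\infty$ for $z>0$, inequality \eqref{pyth2} gives $\Q_{0T}(S)=1$ for all $\Q\in\Ac$.

$(i)$ If two sections $S_x$ and $S_{x'}$ meet, then $\psi_n(x)-\psi_n(x')$ converges, and so they coincide. There are thus only countably many distinct sections $E_j'$ of positive $\nu_T$-measure, and they are disjoint. Pick $y_j\in E'_j$ and let $E_j=\{x:(x,y_j)\in S\}$. The sets $E_j$ are disjoint, and $S=\bigcup_jE_j\times E'_j$ up to a $\nu_0\otimes\nu_T$-null set. Define
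\[
\psi=\lim_n\big(\psi_n+\phi_n(y_j)\big)\ \text{ on }E_j,\qquad\phi=\lim_n\big(\phi_n-\phi_n(y_j)\big)\ \text{ on }E'_j,
\]
and set both equal to zero elsewhere. Since $\P_{0T}\ll\nu_0\otimes\nu_T$, the variable $Z^\star$ given by \eqref{form} equals $f(\xi-C)$ a.s.

Let $Z_n$ be the densities of a minimizing sequence. By \eqref{pyth2}, every subsequence has a further subsequence along which $G(Z_n,\xi-C)\to0$ a.s. By strict convexity, $Z_n\to Z^\star$ a.s.\ in $[0,\infty]$ along it. Fatou's lemma gives $\E[Z^\star]\le1$, and hence $Z_n\to Z^\star$ in probability.

Applying this to a constant sequence shows that any optimizer has density $Z^\star$. Conversely, if $\E[Z^\star]=1$, the convergence holds in $L^1(\P)$, and $Z^\star\P$ is optimal by Lemma \ref{lem:minimax}. If $\ell$ is superlinear, then $(Z_n)$ is uniformly integrable because $\E[\ell(Z_n)]$ is bounded. So $\E[Z^\star]=1$.

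$(ii)$ By Lemma \ref{lem:trunc}, condition \eqref{subgrad} is equivalent to
\[
F(\Q')-F(\Q)\ge\E\big[\one_S(X_0,X_T)\,G(Z',\zeta-C)\big]\quad\text{for all }\Q'\in\Ac.
\]
This implies that $\Q$ is optimal. Conversely, if $\Q$ is optimal, the inequality holds for the system constructed in $(i)$, by \eqref{pyth2}.

$(iii)$ In this case $\psi_n(x)+\phi_n(y)$ converges in $(-\infty,\infty]$ for $\nu_0\otimes\nu_T$-a.e.\ $(x,y)$, and $S$ has positive product measure. By Fubini's theorem there is $(x_0,y_0)\in S$ such that the convergence holds for $x=x_0$ and $\nu_T$-a.e.\ $y$, and also for $y=y_0$ and $\nu_0$-a.e.\ $x$.

Subtract $\psi_n(x_0)$ from $\psi_n$ and add it to both $\phi_n$ and $\varphi_n$. This changes neither $\xi_n$ nor $D_{M_n}(\tau_n)$. Now $\psi_n(x_0)=0$ and $\phi_n(y_0)$ converges in $\R$. Therefore
\begin{equation}\label{conv}
\psi_n\to\psi\ \ \nu_0\text{-a.e.},\qquad\phi_n\to\phi\ \ \nu_T\text{-a.e.},\qquad\xi=-\psi(X_0)-\phi(X_T)\ \ \P\text{-a.s.},
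\end{equation}
for Borel functions $\psi,\phi$ with values in $(-\infty,\infty]$. We may take $S=\{\psi<\infty\}\times\{\phi<\infty\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:duality}]
Let $\Q\in\Ac$ and $\kappa\in\Kc(\Q)$. Since $Q_c\varphi(y)\le c(y,\kappa_y)+\la\varphi,\kappa_y\ra$, the positive part of $Q_c\varphi$ is $\Q_T$-integrable. If the negative part is integrable too, expanding $G$ shows that $F(\Q,\kappa)-\Delta(\Q,\kappa)$ equals the right side of \eqref{dual}. Otherwise both quantities are $-\infty$, because $\ell^*(s)\ge Zs-\ell(Z)$. This proves \eqref{dual}.

If $\ell$ is superlinear, then $D(\psi,\varphi)\ge D_\infty(\psi,\phi,\varphi)$ for every triple, since $\ell^*$ is nondecreasing. The second claim follows from Lemma \ref{lem:minimax}.
\end{proof}

\subsection{Existence of dual optimizers}

\begin{proof}[Proof of Theorem \ref{thm:attain}]
Take a maximizing sequence satisfying \eqref{conv}, and recall that $\Q^1=\Q^\star$. By \eqref{pyth2}, $\phi$ is finite $\Q_T$-a.e.\ for every $\Q\in\Ac$.

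\emph{Step 1: construction of $\varphi$.} We claim that $\inf_n\varphi_n>-\infty$ $\mu_T$-a.e. For all $y$ and $z$ we have $\phi_n(y)\le c(y,\delta_z)+\varphi_n(z)$, and $\inf_n\phi_n(y)>-\infty$ for $\nu_T$-a.e.\ $y$. This proves the claim in case (a), with $y=z$, and in case (b).

In case (c), fix $d$ with $\theta(d)<\infty$. The functions $v_n=Q_c\varphi_n$ are convex and finite, and $v_n(z+d)\le\theta(d)+\varphi_n(z)$. For an optimal $\kappa\in\Kc(\Q^\star)$, identity \eqref{gap} gives $\la s_n,\Q_T^\star\ra\le2^{-n}$. So $s_n\to0$ $\Q_T^\star$-a.e. Since $\phi_n\le v_n\le\phi_n+s_n$, the sequence $(v_n)$ is pointwise bounded on a set $E$ of positive Lebesgue measure. It is then pointwise bounded above on the convex hull of $E$.

The boundary of a convex set is Lebesgue null, so some $y\in E$ is interior to this hull. Given $x\in\R^m$, write $y=tx+(1-t)x'$ with $t\in(0,1)$ and $x'$ in the hull. Then $tv_n(x)\ge v_n(y)-(1-t)v_n(x')$, which is bounded below in $n$. Taking $x=z+d$ proves the claim.

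By (A2), after passing to forward convex combinations we may assume that $\varphi_n$ converges $\mu_T$-a.e.\ in $(-\infty,\infty]$. The sequence is still maximizing and still satisfies \eqref{conv}. Define $\varphi=\lim_n\varphi_n$ where this limit exists in $\R$, and $\varphi=+\infty$ elsewhere. Then $\varphi_n\to\varphi$ $\mu_T$-a.e.

\emph{Step 2: $\phi\le Q_c\varphi$ holds $\nu_T$-a.e.} Fix $y$ with $\phi_n(y)\to\phi(y)$, and fix $\rho\in\Pc_p$ with $\varphi\in L^1(\rho)$. Let $(b_i)$ be a sequence of bounded continuous functions that determines weak convergence. By (A3), there is a probability measure $\rho_k$, carried by finitely many points of $\{\varphi<\infty\}$, that gives the same integrals as $\rho$ to $g_y,\varphi,|z|^p,b_1,\dots,b_k$. Then $\rho_k\to\rho$ in $\Pc_p$, and Assumption \ref{ass:attain}$(ii)$ gives $c(y,\rho_k)\to c(y,\rho)$.

We have $\phi_n(y)\le c(y,\rho_k)+\la\varphi_n,\rho_k\ra$, and $\varphi_n\to\varphi$ at each atom of $\rho_k$. Letting $n\to\infty$ and then $k\to\infty$ yields $\phi(y)\le c(y,\rho)+\la\varphi,\rho\ra$. This proves the step. In particular, $Q_c\varphi>-\infty$ $\nu_T$-a.e.

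\emph{Step 3: passing to the limit along kernels.} Let $\Q\in\Ac_0$ and $\kappa\in\Kc(\Q)$. For $\Q_T$-a.e.\ $y$, the following hold:
\begin{itemize}
\item $\phi_n(y)\to\phi(y)\in\R$ and $c(y,\kappa_y)<\infty$;
\item $\varphi_n\to\varphi$ $\kappa_y$-a.e., because $\kappa$ carries $\Q_T$ to $\mu_T$;
\item $\liminf_n\la\varphi_n,\kappa_y\ra<\infty$, by \eqref{pyth1}.
\end{itemize}
Fix such a $y$. If $\rho\ll\kappa_y$ has a bounded density and $\la g_y,\rho\ra=\la g_y,\kappa_y\ra$, then
\[
\phi_n(y)\le c(y,\rho)+\la\varphi_n,\rho\ra\le c(y,\kappa_y)+\la\varphi_n+\Lambda_y,\rho\ra.
\]
So Lemma \ref{lem:fatou} applies to $u_n=\varphi_n+\Lambda_y$, with $a=\inf_n\phi_n(y)-c(y,\kappa_y)$. It shows that $\varphi\in L^1(\kappa_y)$ and $\la\varphi,\kappa_y\ra\le\liminf_n\la\varphi_n,\kappa_y\ra$. Inequality \eqref{pyth1} now gives
\begin{equation}\label{almost}
\E[G(Z,\xi-C)]+\int\big(c(y,\kappa_y)+\la\varphi,\kappa_y\ra-\phi(y)\big)\Q_T(\d y)\le F(\Q,\kappa)-V.
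\end{equation}

\emph{Step 4: conclusion.} By Step 2 and the monotonicity of $\ell^*$,
\[
G\big(Z,-\psi(X_0)-Q_c\varphi(X_T)-C\big)\le G(Z,\xi-C)+Z\,(Q_c\varphi-\phi)(X_T),
\]
where the last term is read as $0$ on $\{Z=0\}$. Combined with \eqref{almost}, this yields
\begin{equation}\label{final}
\Delta(\Q,\kappa)\le F(\Q,\kappa)-V\qquad\text{for all }\Q\in\Ac_0,\ \kappa\in\Kc(\Q).
\end{equation}
For $\Q=\Q^\star$ and $\kappa$ optimal we get $\Delta=0$, which is \eqref{kkt}. If $\ell$ is superlinear, then $\Ac_0=\Ac$, and \eqref{final} says that $D(\psi,\varphi)\ge V$. This proves $(i)$ and $(ii)$.

For $(iii)$, note that $\bar\Q\in\Ac$ and that $\kappa_y=\delta_y$ belongs to $\Kc(\bar\Q)$. By \eqref{final}, $\Delta(\bar\Q,\kappa)<\infty$. Testing the supremum that defines $\ell^*$ at $2z$ and at $z/2$ gives
\[
z|s|\le2G(z,s)+2\ell(z/2)+\ell(2z).
\]
Hence $\psi(x)+Q_c\varphi(y)$ is integrable under $\mu_0\otimes\mu_T$. By Fubini's theorem, $\psi\in L^1(\mu_0)$ and $Q_c\varphi\in L^1(\mu_T)$. The second term of $\Delta(\bar\Q,\kappa)$ is finite, so $\varphi\in L^1(\mu_T)$ as well.
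\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cx}]
By Strassen's theorem, the constraint corresponds to case (c) with $p=1$, $\theta(0)=0$ and $\theta=\infty$ elsewhere. Every martingale kernel from $\Q_T^\star$ to $\mu_T$ is optimal. Apply Theorem \ref{thm:attain} and put $\phi=Q_c\varphi$. This function is convex and satisfies $\phi\le\varphi$. It is finite $\Q_T^\star$-a.e., hence on a set of positive Lebesgue measure. So it never equals $-\infty$, and it has a supporting affine function at $\Q_T^\star$-a.e.\ $y$. By \eqref{kkt}, for $\Q_T^\star$-a.e.\ $y$,
\[
\phi(y)\le\la\phi,\kappa_y\ra\le\la\varphi,\kappa_y\ra=\phi(y).\qedhere
\]
\end{proof}

\subsection{The marginals}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
We have $Z^\star=f(-A_t-B_t)$. The variable $A_t$ is $\Fc_t$-measurable, and $B_t$ is a function of $(X_s)_{s\ge t}$. By the Markov property of $\P$,
\[
\E[Z^\star|\Fc_t]=h_t(X_t,A_t),\qquad\text{where }h_t(x,a)=\int f(-a-b)\,\beta_t(x,\d b).
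\]
Conditioning further on $X_t$ gives the formula for $\Q_t^\star$. For $s<t$ and bounded Borel $u$, Bayes' rule gives
\[
\E^{\Q^\star}[u(X_t,A_t)|\Fc_s]=\frac{\E[(uh_t)(X_t,A_t)|\Fc_s]}{h_s(X_s,A_s)}.
\]
This is a function of $(X_s,A_s)$, because $(X,A)$ is Markov under $\P$. For the $\chi^2$-divergence, insert
\[
f(-a-b)=(1-a-b)^+=\int_\R\one_{\{a<r\}}\one_{\{b<1-r\}}\,\d r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:markov}]
If $\ell$ is a multiple of the entropy, then $Z^\star$ is a function of $X_0$ times a function of $X_T$. So $\Q^\star$ is Markov.

For the converse, note that $f$ is continuous, with $f(0)=1$, $f(-\infty)=0$ and $f(+\infty)=\infty$. Fix $u,v\in\R$. Choose disjoint sets $E_1,E_2$ of positive $\nu_0$-measure with $(1+f(|u|+|v|))\,\nu_0(E_1\cup E_2)<1$, and a set $E$ with $0<\nu_T(E)<1$. Let $\phi=-v\one_E$. Let $\psi$ equal $0$ on $E_1$, $-u$ on $E_2$, and a constant $r$ elsewhere.

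By the intermediate value theorem, we can choose $r$ so that $Z=f(-\psi(X_0)-\phi(X_T))$ has mean one. By Theorem \ref{thm:structure}$(ii)$, the measure $\Q=Z\P$ is optimal for its own marginals, and so it is Markov.

Given $X_t$, the variables $X_0$ and $X_T$ are then independent under both $\P$ and $\Q$. Under $\P$, their conditional joint law is equivalent to $\nu_0\otimes\nu_T$. Therefore $f(-\psi(x)-\phi(y))$ is $\nu_0\otimes\nu_T$-a.e.\ a function of $x$ times a function of $y$. Comparing its values on the four rectangles formed by $E_1,E_2$ and $E,E^c$ gives $f(u+v)=f(u)f(v)$. Hence $f(s)=e^{s/\varepsilon}$ for some $\varepsilon>0$. Thus $\ell^*(s)=\varepsilon(e^{s/\varepsilon}-1)$, which identifies $\ell$.
\end{proof}

\subsection{The counterexamples}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
If $D(\psi,\varphi)=V$, then $\Delta(\Q^\star,\kappa)=0$ for every optimal $\kappa$, which is \eqref{kkt}. So suppose that \eqref{kkt} has a solution. In cases $(i)$ and $(ii)$, the density $r=\d\mu_T/\d\gamma$ is proportional to $e^{-y^2/4}$. It is bounded, $1/r\in L^1(\gamma)$, and $\mu_T$ dominates no positive multiple of $\gamma$.

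$(i)$ A kernel of finite cost has the form $\kappa_y=(1-s(y))\delta_y+s(y)\gamma$. Then $\mu_T\ge\la s,\Q_T\ra\gamma$, so $s=0$ and $\Q_T=\mu_T$. By Jensen's inequality, $Z^\star=r(X_1)$. Now \eqref{kkt} gives $Q_{c^\infty}\varphi=\varphi$ and $r=f(-\psi(0)-\varphi)$ a.e. Comparing the maximizer $z=r$ with $z=0$ and $z=r+1$ gives
\[
-\ell(0)/r\le-\psi(0)-\varphi\le\ell(r+1).
\]
Hence $\varphi\in L^1(\gamma)$. Since $c(y,\gamma)=0$, we obtain $\varphi=Q_{c^\infty}\varphi\le\la\varphi,\gamma\ra$ a.e. So $\varphi$ is a.e.\ constant, and so is $r$. This is a contradiction.

$(ii)$ Any kernel carrying $\Q_T$ to $\mu_T$ satisfies $\mu_T\ge\big(1-\int c(y,\kappa_y)\Q_T(\d y)\big)\gamma$, so its cost is $1$. Hence $\Q^\star=\P$, and $\kappa_y=\mu_T$ is optimal. By \eqref{kkt},
\[
1+\la\varphi,\mu_T\ra=Q_c\varphi\le1+\inf\varphi.
\]
Thus $\varphi$ equals a constant $a$ a.e., and $Q_c\varphi=1+a$. But $\rho=\gamma$ gives $Q_c\varphi\le a$, a contradiction.

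$(iii)$ The map $R$ has three full linear branches on $[0,1]$. It therefore preserves $\lambda$ and is mixing, and the variables $\chi\circ R^j$ are i.i.d., centered and nondegenerate under $\lambda$.

If $\Q\in\Ac$, then $\sigma=\Q_T-\eta$ is absolutely continuous and satisfies $\sigma\circ R^{-1}=-\sigma$. So $\sigma$ vanishes outside $[0,1]$, and it has total mass zero. By mixing, $\sigma(B)=\sigma(R^{-2n}B)\to0$ for every Borel $B\subset[0,1]$. Hence $\Q_T=\eta$, and $Z^\star$ is proportional to $e^{-\chi(X_1)}$.

Now \eqref{kkt} says that $\varphi$ is a.e.\ finite and that $\varphi+\varphi\circ R=2\chi+\text{const}$ a.e. Summing with alternating signs,
\[
2\sum_{j=0}^{2n-1}(-1)^j\chi\circ R^j=\varphi-\varphi\circ R^{2n}.
\]
The right side is tight under $\lambda$, which contradicts the central limit theorem.

For the last claim we adapt a construction of Ambrosio and Pratelli \cite{AP}. Under $\P$, let $X_0$ have law $\lambda$, and let a fair coin independent of $X_0$ decide whether $X_1=X_0$ or $X_1=RX_0$. Take the entropy, the exact target, $\mu_0=\mu_T=\lambda$, and $C=\chi(X_0)\one_{\{X_1\neq X_0\}}$.

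For $\Q\in\Ac$, the measure $\Q(X_0\in\cdot\,,X_1\ne X_0)$ is $R$-invariant and dominated by $\lambda$. By ergodicity it is a multiple of $\lambda$. Hence $\E^\Q[C]=0$, and $\Q^\star=\P$. A representation \eqref{form} would give $\psi+\phi=0$ and $\psi+\phi\circ R+\chi=0$ $\lambda$-a.e. Then $\sum_{j<n}\chi\circ R^j=\phi-\phi\circ R^n$ would be tight, again contradicting the central limit theorem.
\end{proof}

\appendix
\section{Appendix}

We use the following published results.

\begin{enumerate}[label=(A\arabic*)]
\item \cite[Theorems 1.2 and 1.3]{BBP} Let $c$ satisfy Assumption \ref{ass:data}$(ii)$, and let $\eta\in\Pc_0$ and $\mu_T\in\Pc_p$. Then the minimum defining $\Wc_c(\eta,\mu_T)$ is attained, and
\[
\Wc_c(\eta,\mu_T)=\sup_{\varphi\in C_{b,p}}\big(\la Q_c\varphi,\eta\ra-\la\varphi,\mu_T\ra\big).
\]
The case $p=0$ is obtained by using a bounded metric on $\R^m$.
\item \cite[Lemma A1.1]{DS} Every sequence of nonnegative random variables has forward convex combinations that converge a.s.\ in $[0,\infty]$. Subtracting the infimum, any real sequence with $\inf_nu_n>-\infty$ a.s.\ has forward convex combinations that converge a.s.\ in $(-\infty,\infty]$.
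\item \cite{Ri,BT} Let $\rho$ be a probability measure carried by a Borel set $E$, and let $u:E\to\R^N$ be $\rho$-integrable. Then some probability measure $\rho'$ carried by finitely many points of $E$ satisfies $\la u,\rho'\ra=\la u,\rho\ra$.
\end{enumerate}

\end{document}
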